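# How Much Cache Does an Arbitrary Backhaul-Limited Network Need, and How Much Can Coding Help?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of $n$ nodes with arbitrary cache sizes, arbitrary two-way backhaul links and an arbitrary joint distribution of requests. Cache contents and transmissions may be coded in any way. For wired networks of any topology, we determine the throughput capacity within a factor $O(\log n)$ and attain it by uncoded caching and routing, with the same cache sizes. A matching example shows that the largest possible gain of coded caching is $\Theta(\log n)$. For dense wireless networks, we determine the capacity within a polylogarithmic factor. This holds for every path loss exponent $\alpha>2$ with delayed channel knowledge, and for $\alpha\ge4$ with instantaneous knowledge. It follows that, up to logarithmic factors, the caches are large enough if and only if every set of nodes can store the files that bring its miss rate down to its cut capacity. The key step is a lemma that replaces arbitrary coded caches by uncoded ones without loss on any set of a given hierarchy.

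## I. Introduction

Caching at the base stations (BSs) of a dense wireless network trades memory, which is cheap, for wired backhaul, which is not. Liu and Lau [1] asked how much memory the trade requires. For equal caches and a common Zipf popularity, they found the cache size at which their scheme gives every user a constant throughput. Their upper bound on capacity does not involve the cache size, so it leaves open whether a better scheme could do with much less.

Two difficulties stand in the way of a general answer. The first is *coding*. A cache may store combinations of files, and one transmission may serve many users. On a broadcast link, coding gains a factor that grows linearly with the number of users [2]. The second is *heterogeneity*. Real networks have unequal caches, irregular backhaul and tastes that vary from place to place, so converses based on symmetry do not apply. Characterizing the optimal caching performance of arbitrary networks was noted as an open problem in [3].

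This paper solves that problem, up to logarithmic factors, for networks whose links work in both directions. The closest earlier results are the following.

**Scaling laws of cached wireless networks:** Replication with multihop routing was analyzed in [4], [5]. For the Gaussian channel, Liu, Lau and Caire [6] used hierarchical cooperation [7] to find the scaling exponent of a grid with equal caches and Zipf popularity. Their converse covers schemes in which each cache forms a separate message for each requesting node. Niesen, Shah and Wornell [8] treated general traffic within a factor $n^{o(1)}$ for $\alpha>6$, but with a given, uncoded placement.

**Coded caching beyond the shared link:** For a single cache, storing the most popular files is optimal among all codes [9]. For one server and a general delivery network, [10] gives a constant-factor result, assuming uncoded placement and a two-step delivery. In single-hop device-to-device networks, coded multicast does not improve the scaling law obtained by spatial reuse [11].

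**Coding versus routing:** When sources are fixed, cut bounds limit the gain of coding in an undirected network to $O(\log n)$; see [12] for unicast and [13] for multicast. The gain is unbounded in both cases [13], [14]. These upper bounds do not cover caching, where the code also chooses the sources. Hierarchical data management [15], [16] handles caches, but competes only with uncoded strategies.

We answer three questions.

- **What is the capacity of an arbitrary cached network?** It is given by a cut formula, within $O(\log n)$ for wired networks (Theorem 2) and within a polylogarithmic factor for wireless networks (Theorem 3). The factors do not depend on the library, the caches or the requests.
- **How much cache is needed?** Each set of nodes must be able to store its own working set. Up to logarithmic factors, nothing else is required (Corollary 1).
- **What is the role of coding?** In wired networks it can raise throughput by a factor $\Theta(\log n)$ and no more (Theorem 4). It can shorten the delivery of individual requests by a polynomial factor, but polylogarithmically larger uncoded caches remove that advantage (Theorem 5).

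Section II gives the model and Section III the converse. Section IV states the capacity results, and Section V presents the scheme that achieves them. Section VI studies the gain of coding. Section VII discusses special cases and limits, and Section VIII concludes.

## II. System Model

### A. Network Architecture

The network has a set $V$ of $n\ge2$ nodes and a library of $L$ files. Node $v$ has a cache of $M_v\in[0,L]$ files, and $M(A)=\sum_{v\in A}M_v$. A content server, or a BS with unlimited backhaul, is a node with $M_v=L$.

Nodes $u$ and $v$ are joined by a wire of capacity $w_{uv}=w_{vu}\ge0$ bits per slot, shared between the two directions. Some nodes, the BSs and the users, may also have radios. A network without radios is called *wired*, and its topology is unrestricted. For radio nodes we use essentially the geometry of [1].

**Assumption 1 (Placement of radio nodes).** The radio nodes lie in a square. Any two are at least $d_{\min}$ apart, and every point of the square is within $r_{\max}$ of a BS.

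Any node may transmit. In our scheme a user with no cache and no wire never does, so the results also cover architectures in which only BSs transmit.

### B. Channel Model

Let $r_{uv}$ be the distance between radio nodes $u$ and $v$. In slot $t$, node $v$ receives
$$Y_v(t)=\sum_{u\ne v}r_{uv}^{-\alpha/2}e^{j\theta_{vu}(t)}X_u(t)+\xi_v(t).$$
Here $\alpha>2$, the phases are i.i.d. uniform, and the noise is i.i.d. $\mathcal{CN}(0,1)$. Each node has expected average power at most $P$.

With *delayed* channel state information (CSI), all nodes learn the phases of a slot when it ends. With *instantaneous* CSI, they learn them before it starts. Implied constants depend only on $\alpha,P,d_{\min},r_{\max}$, and are absolute for wired networks.

### C. Cache Initialization and Content Delivery

We use the sequential request model of [9]. Each file consists of $B$ segments of $F$ bits. All segments are independent and uniform, and $W$ denotes the whole library. Node $v$ stores an arbitrary function $Z_v$ of $W$, of at most $M_vBF$ bits.

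A *request* is a tuple $D=(D_v)_{v\in V}$ of sets of files, with an arbitrary joint distribution. There are $B$ independent requests, one per round. In round $b$, each node wants segment $b$ of every file in its set. We write
$$D_A=\bigcup_{v\in A}D_v,\qquad \pi_{A,l}=\Pr(l\in D_A).$$

All requests are revealed to all nodes after the caches are filled, and the rounds are served jointly. A node's transmissions may depend arbitrarily on its cache, its past receptions, the requests, the CSI and common randomness. The schedule of the wires is fixed once the requests are known.

A *delivery time* $T$ is achievable if, for every $\varepsilon>0$, there is a code with $B,F\ge1/\varepsilon$, at most $TBF$ slots, and error probability at most $\varepsilon$. Let $T^*$ be the infimum of achievable times. A user who requests one file per round then has throughput capacity $1/T^*$ bits per slot.

### D. The Equivalent Graph and Routing

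Define an undirected graph on $V$ with edge capacities
$$c_{uv}=w_{uv}+r_{uv}^{-\alpha},$$
where the second term is present only for two radio nodes. We assume that the graph is connected. Let $c(A)$ be the capacity of the cut $(A,V\setminus A)$. Let $U$ be the ratio of the largest to the smallest positive edge capacity. Without wires, $U=n^{O(1)}$.

A *routing scheme* cuts each segment into packets, stores packets verbatim, and forwards copies of them along edges. Its load $f_e$ is the expected volume, in segments per round, that crosses edge $e$. Let $T_{\mathrm R}$ be the infimum of $\max_e f_e/c_e$ over routing schemes.

In a wired network, $T^*\le T_{\mathrm R}$. Indeed, the loads of $B$ rounds concentrate around their means, and sending the data in many equal batches makes the start-up delay of multihop paths negligible.

## III. Capacity Bound for Arbitrary Codes

A *hierarchy* is a family of nonempty subsets of $V$ that contains $V$ and all singletons, and in which any two members are nested or disjoint. Its *depth* is the largest number of members containing one node.

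A *placement* is an array $x_{v,l}\in[0,1]$ with $\sum_l x_{v,l}\le M_v$. The *miss rate* of a set $A$ is
$$\mu_x(A)=\sum_l\pi_{A,l}\Big(1-\sum_{v\in A}x_{v,l}\Big)^+ .$$
Our capacity formula is
$$\Lambda=\max_{\text{hierarchies }\mathcal H}\ \min_{x}\ \max_{A\in\mathcal H}\frac{\mu_x(A)}{c(A)},\tag{1}$$
with $0/0=0$ and $a/0=\infty$ for $a>0$. For each hierarchy, the inner problem is a linear program.

We first bound the information that can enter a set. Let $\Omega$ consist of the requests, the common randomness and all phases. Let $I_A$ be the mutual information between $W$ and all receptions of $A$, given $Z_A=(Z_v)_{v\in A}$ and $\Omega$.

**Lemma 1.** For a code of $t_0$ slots and every $A\subseteq V$, we have $I_A\le\kappa\,t_0\,c(A)$, where

1. $\kappa=1$ in a wired network;
2. $\kappa=O(1)$ with delayed CSI and $\alpha>2$;
3. $\kappa=O(\log^3n)$ with instantaneous CSI and $\alpha\ge4$.

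Moreover, suppose there are no wires and $\mathcal P$ is a partition of $V$ into at least two parts. Let $\delta_u$ be the distance from $u$ to the nearest node in another part. For every $\alpha>2$, even with instantaneous CSI,
$$\sum_{A\in\mathcal P}I_A=O(t_0)\Big(1+\log^2n\sum_u\delta_u^{2-\alpha}\Big).\tag{2}$$

The proof is in Appendix A. Each cut now constrains the coded caches separately. The difficulty is that one coded cache might be useful to different sets in incompatible ways. The next lemma shows that this cannot happen within a hierarchy.

**Lemma 2 (Uncoding).** Let $W_i$, $i\in\mathcal I$, be independent variables of entropy $F$, with $\mathcal I$ finite. Let $Z_v$, $v\in V$, be arbitrary functions of them, and let $\mathcal H$ be a hierarchy. There are numbers $x_{v,i}\in[0,1]$ with $\sum_i x_{v,i}=H(Z_v)/F$ such that
$$\sum_{i\in J}\Big(1-\sum_{v\in A}x_{v,i}\Big)^+\le\frac{H(W_J\mid Z_A)}F\qquad\text{for all }A\in\mathcal H,\ J\subseteq\mathcal I.\tag{3}$$

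Thus one uncoded placement, using no more memory, leaves no more missing than the code does. This holds for every member of the hierarchy and every request at once. Combining the lemmas gives the converse.

**Theorem 1 (Converse).** In cases 1–3 of Lemma 1, let $T$ be achievable. Then every hierarchy has a placement with $\mu_x(A)\le\kappa Tc(A)$ for all its members $A$. Hence $T^*\ge\Lambda/\kappa$.

Appendix B proves Lemma 2 and Theorem 1.

## IV. Capacity of Cached Networks

**Theorem 2 (Wired networks).** For every wired network, all cache sizes and every request distribution,
$$\Lambda\le T^*\le T_{\mathrm R}\le O(\log n)\,\Lambda .$$

The routing scheme uses exactly the memory available to the code. This matters because the delivery time can change by an arbitrarily large factor when the caches grow by a small one.

**Theorem 3 (Wireless networks with arbitrary backhaul).** Suppose Assumption 1 holds, and either the CSI is delayed and $\alpha>2$, or it is instantaneous and $\alpha\ge4$. For all wires, cache sizes and request distributions,
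$$\Lambda/\kappa\le T^*\le\lambda T_{\mathrm R}\le O(\lambda\log n)\,\Lambda,$$
where $\lambda=O(1)$ for $\alpha>3$ and $\lambda=O(\log n)$ for $\alpha\le3$. The upper bound is achieved with uncoded caches and delayed CSI.

With delayed CSI, the ratio of the two bounds is $O(\log n)$ for $\alpha>3$ and $O(\log^2n)$ for $\alpha\le3$. With instantaneous CSI it is $O(\log^4n)$.

To express the result as a cache requirement, define the *working set size* of $A$ by
$$M_A^{\min}(T)=\min\Big\{\sum_ly_l:\ y\in[0,1]^L,\ \sum_l\pi_{A,l}(1-y_l)\le Tc(A)\Big\}.$$
To compute it, sort the files by their popularity in $A$. Then store them in that order until the remaining traffic fits through the cut.

**Corollary 1 (Cache size needed for a given throughput).** In the settings of Theorems 2 and 3, with $\kappa=\lambda=1$ for wired networks:

1. If $T$ is achievable by any code, then $M(A)\ge M_A^{\min}(\kappa T)$ for every nonempty $A$.
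2. If $M(A)\ge M_A^{\min}(T)$ for every nonempty $A$, then uncoded caches of sizes $O(\log(nU))M_v$ achieve delivery time $O(\lambda T\log n)$.

The condition treats each set as a single isolated cache. The competition of different regions for the same memory and links, and any coding between them, change the answer only by the stated factors. The proofs are completed in Section V-C.

## V. A Near-Optimal Caching and Delivery Scheme

The scheme has a routing layer on the equivalent graph and a physical layer that implements the edges of that graph.

### A. Hierarchical Caching and Routing

We first build a scheme for given edge prices $\ell_e\ge0$ with $\sum_ec_e\ell_e=1$. Its cost is $\sum_e\ell_ef_e$.

**Step 1 (Hierarchy selection):** Add $1/\sum_ec_e$ to every price, and let $d$ be the resulting shortest-path metric. Then $\sum_{uv}c_{uv}d(u,v)\le2$, and the positive distances have ratio at most $n^3U$.

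The tree embedding theorem of Fakcharoenphol, Rao and Talwar [17] gives a random hierarchy $\mathcal H$ of depth $O(\log(nU))$ with weights $\omega_A\ge0$, $A\ne V$, that has two properties. First, $\sum_{A\ni v}\omega_A$ is the same for all $v$. Second, the total weight $d_{\mathcal H}(u,v)$ of the members separating $u$ from $v$ satisfies
$$d\le d_{\mathcal H},\qquad \mathrm E\,d_{\mathcal H}(u,v)\le O(\log n)\,d(u,v).$$
Choose an outcome for which
$$\sum_A\omega_Ac(A)=\sum_{uv}c_{uv}d_{\mathcal H}(u,v)=O(\log n).\tag{4}$$

**Step 2 (Cache initialization):** Take a placement $x$ with $\mu_x(V)=0$. Order the nodes so that every member of $\mathcal H$ is contiguous. View a segment of file $l$ as a circle of length one, and give the nodes consecutive arcs of lengths $x_{v,l}$. Each $A\in\mathcal H$ then holds exactly the fraction $\min(1,\sum_{v\in A}x_{v,l})$ of the segment. The arc endpoints cut the segment into packets.

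**Step 3 (Delivery):** For each packet, serve its requesters one at a time. For a requester $v$, find the smallest member of $\mathcal H$ containing both $v$ and a node $u$ that already has the packet. Send the packet from $u$ to $v$ along a shortest path.

Mixing these schemes over prices gives the following. The passage from prices to congestion is the duality argument used in [18].

**Lemma 3.** Suppose every hierarchy produced by Step 1 has a placement with $\mu_x(A)\le Tc(A)$ for all its members. Then $T_{\mathrm R}=O(T\log n)$.

The proof is in Appendix C.

### B. Wireless Transmission

One BS is chosen in each cell of a square grid, and these BSs carry all traffic between cells. For $\alpha>3$ they use multihop transmission. For $\alpha\le3$ they use hierarchical cooperation [7], in the multiple-access form of [19], with a fixed number of clusters at each level.

**Lemma 4.** With delayed CSI, the radio nodes can deliver $r_{uv}^{-\alpha}F'$ bits from $u$ to $v$, simultaneously for all pairs, in $\lambda F'$ slots. The error probability vanishes as $F'\to\infty$, and $\lambda\ge1$ is as in Theorem 3.

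The proof is in Appendix D.

### C. Optimality Analysis

The hypothesis of Lemma 3 holds with $T=\Lambda$ by (1). Together with Theorem 1, this proves Theorem 2.

For Theorem 3, divide the load of each edge between wire and radio in the ratio $w_{uv}:r_{uv}^{-\alpha}$. Send the data in batches as in Section II-D, and apply Lemma 4 at each stage. This gives $T^*\le\lambda T_{\mathrm R}$.

For part 1 of Corollary 1, apply Theorem 1 to a hierarchy containing $A$, and put $y_l=\min(1,\sum_{v\in A}x_{v,l})$.

For part 2, take a hierarchy from Step 1. Let $y^A$ attain $M_A^{\min}(T)$ for each member $A$, and put
$$x_{v,l}=\min\Big(1,\sum_{A\ni v}y^A_l\frac{M_v}{M(A)}\Big),$$
omitting members with $M(A)=0$. Node $v$ uses at most $M_v$ per member containing it. Also $\sum_{v\in A}x_{v,l}\ge y_l^A$, so $\mu_x(A)\le Tc(A)$. Lemmas 3 and 4 now apply with the enlarged caches. ∎

## VI. What Is the Role of Coding?

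Theorem 2 limits the throughput gain of coding to $O(\log n)$. This limit is attained.

**Theorem 4 (Largest throughput gain).** For infinitely many $n$ there is a wired network with $T_{\mathrm R}\ge\Omega(\log n)\,T^*$ and $0<T_{\mathrm R}<\infty$. It has unit capacities, maximum degree four, and independent users who each request at most one file per round.

The proof is in Appendix E. The code in the example stores sums of many files, and each user decodes from its own cache and its two neighbors. Any routing scheme must bring a constant fraction of the missing data from distance $\Omega(\log n)$.

Throughput averages over rounds. Work on coded caching often measures instead the time needed for a single request. For a zero-error wired code with $B=1$, let $T(D)$ be the maximum over edges of the number of bits sent under request $D$, divided by $Fc_e$.

**Theorem 5 (Individual requests).** Consider a wired network and any zero-error code for any family of requests. There is one uncoded placement, with cache sizes $O(\log n\log(nU))M_v$, from which routing serves every request $D$ of the family in time
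$$O\big(\log^4n\,\log(nU)\big)\,T(D).$$
If the caches are not enlarged, the worst-case time of routing can exceed that of a code by a factor $\Omega(n)$.

The proof is in Appendix F. The two measures therefore behave differently. Coded caches can absorb a sudden concentration of requests with less memory than replication, as batch codes do [20]. They cannot raise long-run throughput by more than a logarithmic factor.

## VII. Discussion

**Equal caches and Zipf popularity.** In the setting of [1], the converse applies for every $\alpha>2$, even with instantaneous CSI. Let $\gamma=(\min(\alpha,3)-2)/2$. Suppose that $\Theta(n)$ cacheless users request files independently with probabilities $p_l\propto l^{-\tau}$, where $1<\tau<1+\gamma$. Suppose also that $O(1)$ BSs have unlimited backhaul, that the others have cache size $M\ge1$, and that $M=o(L)$ and $L=o(nM)$.

Partition the network into squares of $\Theta(s)$ nodes, with $s=\Theta(L/M)$ chosen so that a square without backhaul stores at most $L/2$ files. The miss rates of the squares sum to $\Omega(nL^{1-\tau})$, while $\sum_u\delta_u^{2-\alpha}=O(ns^{-\gamma}\log n)$. Using (2) in the proof of Theorem 1 gives
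$$T^*=\Omega\big(L^{1-\tau}(L/M)^\gamma/\log^3n\big).$$
Constant throughput thus requires $M\ge L^{1-(\tau-1)/\gamma}$, up to logarithmic factors. This is the size $L^{3-2\tau}$ of [1] for $\alpha\ge3$, and the exponent of [6] for $\alpha<3$. Neither exponent can be improved by any code.

**Cooperative MIMO for $\alpha<4$.** The condition $\alpha\ge4$ for instantaneous CSI cannot be weakened in Theorem 3. In a regular network, let the BSs of a central $k\times k$ square have no caches, and let all other BSs hold the library. Let $\Theta(k^2)$ users in that square request distinct files. Then $\Lambda=\Omega(k^{2\gamma}/\log k)$.

Now let $\Theta(n)$ distant BSs beamform to these users. Each user receives signal power $\Theta(n^{2-\alpha/2}/k^2)$ and bounded interference. Hence $T^*=O(1)$ for $k=n^{1-\alpha/4}$, and cache-induced cooperation beats (1) by a polynomial factor. We do not characterize heterogeneous networks in this regime.

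**One-way links.** In the shared-link network of [2], the nodes with caches cannot transmit, and the gain of coding is linear in $n$. Our results show that such throughput gains disappear in the models above, where those nodes can also send.

## VIII. Conclusion

We have determined the capacity of cached networks with two-way links, within logarithmic factors, for arbitrary caches, backhaul and requests. Uncoded placement and routing are nearly optimal, and the memory they need is governed by the working sets of the cuts. In wired networks the worst-case throughput gain of coding is $\Theta(\log n)$. It remains open whether the logarithmic factors can be removed for the wireless geometry, and what replaces (1) for $\alpha<4$ with instantaneous CSI.

## Appendix

### A. Proof of Lemma 1

By the minimum distance, for every radio node $v$ and every $\delta\ge d_{\min}$,
$$\sum_{u:\,r_{uv}\ge\delta}r_{uv}^{-\alpha}=O(\delta^{2-\alpha}),\qquad\sum_{u\ne v}r_{uv}^{-2}=O(\log n).\tag{5}$$

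The wires deliver at most $t_0\sum_{u\notin A,\,v\in A}w_{uv}$ bits to $A$, which proves case 1. By the chain rule, it remains to bound the radio terms
$$I\big(W;Y_A(t)\mid Z_A,\Omega,\text{earlier receptions of }A\big).$$
The conditioning determines the inputs of $A$. So each term is at most $h(S_A+\xi_A)-h(\xi_A)$, where $S_A$ is the signal from outside $A$. It vanishes if $A$ contains all radio nodes or none.

Fix a partition. Let $G$ be the channel matrix in slot $t$, with the entries inside each part set to zero. Since Gaussian variables maximize entropy, the radio terms of the parts sum to at most
$$\sum_v\log\big(1+\mathrm E|(GX)_v|^2\big)\le(\log e)\,\mathrm E\|GX\|^2.\tag{6}$$

*Delayed CSI.* Here $X$ is independent of $G$, whose entries are independent with mean zero. Thus $\mathrm E\|GX\|^2=\sum_{u,v}|G_{vu}|^2\mathrm E|X_u|^2$. Summing over slots for the partition $\{A,V\setminus A\}$ proves case 2.

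*Instantaneous CSI.* We weight the columns, as in the converse of [7]. Let $\tilde G=G\,\mathrm{diag}(\delta_u^{\alpha/2-1})$. Nonzero entries have $r_{uv}\ge\delta_u$. By (5), every row and column of $\tilde G$ has squared norm at most some $\sigma^2=O(\log n)$.

The law of $\tilde G$ is unchanged by independent sign changes of its entries. The bound for matrix Rademacher series [21] therefore gives $\Pr(\|\tilde G\|\ge s)\le2ne^{-s^2/2\sigma^2}$. Hence $\|\tilde G\|^2=O(\log^2n)$ outside an event of probability $q\le n^{-3}$.

This event is determined by $\Omega$, so we may apply (6) on it and on its complement separately. The complement contributes $O(\log^2n)\sum_u\delta_u^{2-\alpha}\mathrm E|X_u|^2$. On the event itself, use $\|G\|^2=O(n)$ and concavity. Its contribution, averaged over slots, is at most $qn\log(1+O(nP/q))=O(1)$. This proves (2), and the same bound for the radio terms when wires are present.

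For case 3, take the partition $\{A,V\setminus A\}$, with radio nodes on both sides. Call a radio node a *boundary node* if a radio node of the other side is within $3r_{\max}$ of it. There are $O(c(A))$ boundary nodes.

The node $v$ nearest to $u$ on the other side is a boundary node. This is clear if $\delta_u\le3r_{\max}$. Otherwise, take the point at distance $2r_{\max}$ from $v$ toward $u$, and a BS within $r_{\max}$ of it. That BS is closer to $u$ than $v$ is, so it is on the side of $u$. It is also within $3r_{\max}$ of $v$.

In particular $c(A)=\Omega(1)$. For $\alpha\ge4$, (5) gives
$$\sum_u\delta_u^{2-\alpha}\le\sum_{v\text{ boundary}}\ \sum_{u\ne v}r_{uv}^{2-\alpha}=O(c(A)\log n).$$
This proves case 3. ∎

### B. Proof of Lemma 2 and Theorem 1

Let $g$ be a nondecreasing submodular function on the subsets of $\mathcal I$, with $g(\emptyset)=0$. Write $y(J)=\sum_{i\in J}y_i$ and
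$$\mathsf P(g)=\{y\ge0:\ y(J)\le g(J)\text{ for all }J\}.$$
A *base* of $g$ is a point of $\mathsf P(g)$ with $y(\mathcal I)=g(\mathcal I)$. We use two standard facts about polymatroids [22, Ch. 44]. Every point of $\mathsf P(g)$ is dominated coordinatewise by a base, and $\mathsf P(g+g')=\mathsf P(g)+\mathsf P(g')$.

Measure entropy in units of $F$, and define
$$g_A(J)=H(Z_A\mid W_{J^c})=H(Z_A,W_{J^c})-|J^c|.$$
The first expression shows that $g_A$ is nondecreasing, that $g_A(\emptyset)=0$, and that $g_A(\{i\})\le1$. The second shows that it is submodular. Every base $y$ of $g_A$ thus has $y_i\le1$, and
$$y(J)\ge g_A(\mathcal I)-g_A(J^c)=I(Z_A;W_J)=|J|-H(W_J\mid Z_A).\tag{7}$$

We choose bases $y^A$ from the top of $\mathcal H$ down. Let $y^V$ be any base of $g_V$. Suppose $y^A$ is chosen, and let $A_1,\dots,A_k$ be the children of $A$, that is, its maximal proper subsets in $\mathcal H$. They partition $A$.

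Subadditivity of entropy gives $g_A\le\sum_jg_{A_j}$. Therefore $y^A$ is a sum of points of the polymatroids $\mathsf P(g_{A_j})$. Raise each of these points to a base $y^{A_j}$. Then $y^A\le\sum_jy^{A_j}$.

Set $x_v=y^{\{v\}}$. Its coordinates lie in $[0,1]$ and sum to $H(Z_v)$. By induction from the singletons, $y^A\le\sum_{v\in A}x_v$ for every member $A$. Since $y_i^A\le1$, the left side of (3) is at most $|J|-y^A(J)$. Now (7) proves Lemma 2.

For Theorem 1, apply the lemma to the $LB$ segments of a code. Average the numbers $x_{v,(l,b)}$ over $b$ to obtain a placement $x$. Let $J$ be the random set of segments requested in $A$. The requests are independent of $W$. By (3), convexity of $(\cdot)^+$ and Fano's inequality,
$$BF\mu_x(A)\le H(W_J\mid Z_A,\Omega)\le I_A+1+\varepsilon LBF.$$
Apply Lemma 1, divide by $BF$, and let $\varepsilon\to0$. The placements lie in a compact set, and any limit point has the required property. ∎

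### C. Proof of Lemma 3

Fix prices, and run Steps 1–3 with the placement in the hypothesis. Since $c(V)=0$, we have $\mu_x(V)=0$, so every packet that can be requested is stored somewhere.

Consider a transfer from $u$ to $v$ in Step 3. All nodes have the same total weight above them, so its cost per unit volume is at most
$$d_{\mathcal H}(u,v)=2\sum_{A\ni v,\ A\not\ni u}\omega_A .$$
By the choice of $u$, no set in this sum has the packet before the transfer. All of them have it afterward. So a set is charged at most once per packet, and only if it requests the packet and does not cache it. By Step 2 and (4),
$$\sum_e\ell_ef_e\le2\sum_A\omega_A\mu_x(A)\le2T\sum_A\omega_Ac(A)\le CT\log n$$
for an absolute constant $C$.

The load vectors of routing schemes form a convex set. Two schemes are mixed by dividing every segment and every cache in the same proportion, which needs no extra memory.

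Suppose $T'>CT\log n$ and no load vector satisfies $f\le T'c$. A separating hyperplane gives prices $\ell\ge0$ with $\sum_ec_e\ell_e=1$ and $\sum_e\ell_ef_e\ge T'$ for every scheme. This contradicts the bound above. ∎

### D. Proof of Lemma 4

Volumes, slots and energies are counted in multiples of $F'$.

*Cells.* Let $K\ge6$ be an even constant, fixed below. Divide the square into $\nu\times\nu$ cells of side $a\in[3r_{\max},3Kr_{\max})$, with $\nu$ a power of $K$. Use one cell if the square is too small. Each cell contains $O(1)$ nodes, including a BS, which we call its *head*.

By (5), interference is bounded even if all nodes transmit at power $P$. So any family of links of length $O(1)$, with $O(1)$ links per node, can run at a constant rate. Each node has $O(1)$ traffic in total, which it exchanges with its head in $O(1)$ slots. Data that merely passes through a user can stay at the head. There remains traffic $O(|z|^{-\alpha})$ between heads whose cells differ by $z\in\mathbb Z^2\setminus\{0\}$.

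*The case $\alpha>3$.* Route horizontally and then vertically through adjacent heads. Each link carries $O(\sum_z|z|^{1-\alpha})=O(1)$, so $\lambda=O(1)$.

*Exchange within blocks.* A $k$-block is a $k\times k$ square of cells, where $k$ is a power of $K$. Consider any family of disjoint $k$-blocks. Inside each, allow any traffic in which every head sends and receives at most one unit.

We say that this task has cost at most $\Phi(k)$ if it can always be done with at most $\Phi(k)$ slots and expected energy $\Phi(k)$ per head. Clearly $\Phi(1)=0$. We show that we can take $\Phi(k)=O(k^{\alpha-2})$.

**Step 1 (Spreading):** Divide each block into $K^2$ sub-blocks of $m=(k/K)^2$ heads. Call two sub-blocks *distant* if they do not touch. Following Valiant's two-phase routing, relay each message in equal parts through all heads in sub-blocks distant from both its source and its destination. There are at least $(K^2-18)m\ge k^2/2$ such heads. In each phase, a head sends at most $2/k^2$ to any other head, and only between distant sub-blocks.

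**Step 2 (MIMO transmission):** Color the blocks with 25 colors so that blocks of one color are at least $ka$ apart. Activate one color at a time.

In each active block, take in turn every ordered pair $(\mathcal A,\mathcal B)$ of distant sub-blocks and every destination $z\in\mathcal B$. Let $d\le\sqrt2ka$ be the distance between the two sub-blocks. All distances between their heads lie in $[d,4d]$. The heads of $\mathcal A$ send their messages for $z$ simultaneously, using fresh independent Gaussian codebooks of power $d^\alpha/m$.

Each block radiates power at most $(\sqrt2ka)^\alpha$, and $O(i^2)$ active blocks lie within distance $ika$. Since $\alpha>2$, each sample received in $\mathcal B$ has variance at most a constant $\sigma_\alpha^2$ that depends only on $\alpha$.

**Step 3 (Cooperative reception):** Each head $v\in\mathcal B$ rounds the real and imaginary parts of its samples to adjacent integers, randomly and without bias. The rounded samples $\hat Y_v$ are i.i.d. over time with bounded variance. They can therefore be compressed losslessly to $Q_1$ bits each, where $Q_1$ depends only on $\alpha$. They are forwarded to $z$.

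To decode the message of $u\in\mathcal A$, the destination forms
$$\sum_{v\in\mathcal B}e^{-j\theta_{vu}}\hat Y_v=\Big(\sum_{v\in\mathcal B}r_{uv}^{-\alpha/2}\Big)X_u+\zeta .$$
The first term has power at least $m4^{-\alpha}$. The phases $\theta_{vu}$ are independent and uniform, and the rounding errors are conditionally independent with mean zero. Hence $\zeta$ is uncorrelated with $X_u$ and has variance at most $m(\sigma_\alpha^2+1)$.

This memoryless channel has mutual information at least $\log(1+4^{-\alpha}/(\sigma_\alpha^2+1))$. It thus supports a rate $\rho>0$ that depends only on $\alpha$. Only delayed CSI is used.

*Cost.* Each triple $(\mathcal A,\mathcal B,z)$ takes $2/(\rho k^2)$ slots. Step 2 therefore uses $O(1)$ slots in total, and energy $O(k^{\alpha-2})$ per head.

In Step 3, over both phases, each head sends and receives at most $4Q_1K^2m/(\rho k^2)=Q$ units, where $Q=4Q_1/\rho$ does not depend on $K$. This traffic stays inside sub-blocks. Thus
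$$\Phi(k)\le O(k^{\alpha-2})+Q\,\Phi(k/K).$$
Choosing $K^{\alpha-2}\ge2Q$ gives $\Phi(k)=O(k^{\alpha-2})$.

*The case $\alpha\le3$.* For each $k=K,K^2,\dots,\nu$, use the $k$-blocks whose corner coordinates are multiples of $k/2$. They form at most four families of disjoint blocks. Any two cells at $\ell_\infty$ distance at most $k/2$ share such a block.

Assign each pair of cells to the smallest $k$ at which they share a block. Pairs assigned to $k$ are $\Omega(k)$ apart, so each head has traffic $O(k^{2-\alpha})$ at that level. Each of the $O(\log n)$ levels therefore costs $O(1)$. Adding idle slots meets the power constraint, and $\lambda=O(\log n)$. ∎

### E. Proof of Theorem 4

There are arbitrarily large connected 4-regular graphs $\Gamma$ with $m$ vertices and girth at least $2h+2$, where $h=\Omega(\log m)$ [23]. Subdivide each edge $f$ by a user, also called $f$. The resulting network has $n=3m$ nodes and $4m$ links of unit capacity. The library has one file $W_e$ for each edge of $\Gamma$, so $L=2m$.

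For an edge $e=ab$, let $S_e$ be the set of vertices within distance $h$ of $a$ in $\Gamma-e$. The distance from $a$ to $b$ in $\Gamma-e$ is at least $2h+1$, so $b\notin S_e$.

Let $F_e$ be the set of edges other than $e$ with exactly one end in $S_e$. In $\Gamma-e$, the ends of such an edge are at distances $h$ and $h+1$ from $a$, and hence at distance at least $h$ from $b$. So every user in $F_e$ is at least $2h+2$ links from user $e$.

Let $O_f=\{e:f\in F_e\}$. User $f$ has cache size $|O_f|$, and each vertex of $\Gamma$ has cache size one. In each round, user $f$ requests at most one file. It chooses each file of $O_f$ with probability $1/L$, and $W_f$ with probability $\eta=1/(8hL)$.

*Coding.* User $f$ stores the files of $O_f$. Vertex $z$ stores $Z_z=\bigoplus_{e:\,z\in S_e}W_e$. For $f=zz'$,
$$Z_z\oplus Z_{z'}=W_f\oplus\bigoplus_{e\in O_f}W_e .$$
So user $f$ obtains a segment of $W_f$ by reading one segment from each neighbor. Every link has load $\eta$, and $T^*\le\eta$.

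*Routing.* Suppose every link has load at most $\beta\eta$, with $\beta\le h$. User $f$ then receives at most $2\beta\eta\le1/(4L)$ per round. It therefore lacks at most $1/4$ of a file from $O_f$, and has at most that much room for other files.

Let $s_e$ be the total amount of $W_e$ stored outside the users in $F_e$. Then $\sum_es_e\le m+2m/4$, and so $\sum_e(1-s_e)\ge m/2$.

When user $e$ requests $W_e$, a fraction at least $1-s_e$ must cross at least $2h+2$ links. Summing the loads gives
$$4m\beta\eta\ge\eta\,(m/2)(2h+2),$$
so $\beta>h/4$. Hence $T_{\mathrm R}\ge\eta h/4$. Finally, $T_{\mathrm R}$ is finite by Theorem 2. ∎

### F. Proof of Theorem 5

We use Räcke's decomposition theorem [16]. It gives a hierarchy $\mathcal H$ of depth $O(\log n)$ with the following property. If unicast demands send at most $c(S)$ across each $S\in\mathcal H$, they can be routed with load $O(\log^3n)c_e$ on every edge.

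By Lemma 2 and the cut bound, each set $A$ has a vector $y^A\in[0,1]^L$ such that
$$\sum_ly_l^A\le M(A),\qquad\sum_{l\in D_A}(1-y_l^A)\le T(D)c(A)\quad\text{for all }D.\tag{8}$$
The *pool* of $A$ consists of the first fraction $y_l^A$ of each file $l$.

*Placement.* Each node stores the pool of its own singleton. For any other $S\in\mathcal H$, consider the rates $\rho_i=2^i\rho_0$, up to the first one that is at least the sum of $c(S')$ over the children $S'$ of $S$. Take $\rho_0=c(S)/2$, except that for $S=V$ we take half the smallest positive edge capacity. There are $O(\log(nU))$ rates.

A *pruning* of $S$ is a family of disjoint members $S'\subsetneq S$. Its cost is $\sum c(S')$. Among the prunings of cost at most $\rho$, choose one whose remainder $A=A(S,\rho)$ in $S$ has the least memory. Then $c(A)\le c(S)+\rho$.

If $M(A)>0$, there is a probability vector $\varphi$ on $S$ with
$$M(A)\varphi_v\le M_v,\qquad\rho\sum_{v\in S'}\varphi_v\le c(S')\quad\text{for all members }S'\subsetneq S.\tag{9}$$
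To see this, give each node a supply $M_v/M(A)$, and give the tree edge above $S'$ capacity $c(S')/\rho$. A cut between the supplies and $S$ corresponds to a pruning. Either its cost exceeds $\rho$, or its remainder has memory at least $M(A)$. Every cut thus has value at least one, and a unit flow gives $\varphi$.

Cut the files into intervals at the endpoints of all pools. Divide each interval in the pool of $A(S,\rho)$ among the nodes of $S$ in the proportions $\varphi$. A node holds at most $M_v$ from each of $O(\log n\log(nU))$ pools.

*Delivery.* Fix $D$ and write $T=T(D)$. Define sets $\mathcal N_S$ of unresolved intervals from the bottom up. For a singleton, take the requested intervals not in its own pool. For any other $S$, start from the union of the children's sets, and remove the pools of $A(S,\rho)$ in order of decreasing $\rho$.

We claim that $\mathcal N_S$ has volume at most $3Tc(S)$. For singletons this follows from (8). In general, an interval that survives the pool at rate $\rho$ is of one of two kinds. Either it is requested in $A(S,\rho)$ and absent from that pool, or it lies in $\mathcal N_{S'}$ for a pruned member $S'$. By (8) and induction, the surviving volume is at most
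$$T(c(S)+\rho)+3T\rho=T(c(S)+4\rho).\tag{10}$$
Taking $\rho=c(S)/2$ proves the claim for $S\ne V$. For $S=V$, the last rate permits only the empty pruning, so (8) shows that nothing survives.

The pool at the largest rate is empty. By (10) at rate $2\rho$, any other pool serves volume at most $T(c(S)+8\rho)\le10T\rho$. Send this data up the tree to $S$, and then down through the members at which it was unresolved.

By (9), the edge above $S'$ carries at most $10Tc(S')$ upward for each pool of an ancestor. It carries at most $3Tc(S')$ downward in total. Replace each multicast tree by a closed walk that uses each of its edges twice. This gives unicast demands between consecutive nodes of the walk, with volume $O(\log n\log(nU))Tc(S')$ across each $S'$. Räcke's theorem completes the first assertion.

*Unenlarged caches.* Take a star with $k\ge2$ leaves, unit capacities and $k$ files. Each leaf has cache size one, and the center has cache size $k/2$. The possible requests are that every leaf $i$ wants $W_i$, or that the center wants a single file.

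Split $W_i$ into $k-1$ equal parts $W_{i,j}$, $j\ne i$. Leaf $i$ stores $W_i$, and the center stores $W_{i,j}\oplus W_{j,i}$ for every pair. To obtain $W_i$, the center reads $W_{j,i}$ from each leaf $j\ne i$. The worst-case time is $1/(k-1)$.

Now suppose routing serves all requests in time $t$. Leaf $i$ must store at least $1-t$ of $W_i$, so it stores at most $t$ of other files. Hence some file $W_i$ has at most $1/2+t$ stored away from leaf $i$. When the center requests it, the rest must cross one link. So $1/2-t\le t$, and $t\ge1/4$. ∎

## References

[1] A. Liu and V. Lau, "How much cache is needed to achieve linear capacity scaling in backhaul-limited dense wireless networks?" arXiv:1605.02552, 2016.

[2] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014.

[3] M. Ji, A. M. Tulino, J. Llorca and G. Caire, "Order-optimal rate of caching and coded multicasting with random demands," arXiv:1502.03124, 2015.

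[4] S. Gitzenis, G. S. Paschos and L. Tassiulas, "Asymptotic laws for joint content replication and delivery in wireless networks," *IEEE Trans. Inf. Theory*, 2013.

[5] S.-W. Jeon, S.-N. Hong, M. Ji, G. Caire and A. F. Molisch, "Wireless multihop device-to-device caching networks," arXiv:1511.02574, 2015.

[6] A. Liu, V. Lau and G. Caire, "Cache-induced hierarchical cooperation in wireless device-to-device caching networks," arXiv:1612.07417, 2016.

[7] A. Özgür, O. Lévêque and D. Tse, "Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks," *IEEE Trans. Inf. Theory*, 2007.

[8] U. Niesen, D. Shah and G. W. Wornell, "Caching in wireless networks," *IEEE Trans. Inf. Theory*, 2012.

[9] C.-Y. Wang, S. H. Lim and M. Gastpar, "Information-theoretic caching: Sequential coding for computing," arXiv:1504.00553, 2015.

[10] N. Naderializadeh, M. A. Maddah-Ali and A. S. Avestimehr, "On the optimality of separation between caching and delivery in general cache networks," arXiv:1701.05881, 2017.

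[11] M. Ji, G. Caire and A. F. Molisch, "Fundamental limits of caching in wireless D2D networks," *IEEE Trans. Inf. Theory*, 2016.

[12] T. Leighton and S. Rao, "Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms," *J. ACM*, 1999.

[13] M. Braverman and Z. He, "Undirected multicast network coding gaps via locally decodable codes," *Proc. FOCS*, 2025.

[14] X. Zhang, B. Li and Z. Li, "Network coding can beat routing in undirected multiple-unicast networks," arXiv:2610.09367, 2026.

[15] F. Meyer auf der Heide, B. Vöcking and M. Westermann, "Caching in networks," *Proc. SODA*, 2000.

[16] H. Räcke, "Minimizing congestion in general networks," *Proc. FOCS*, 2002.

[17] J. Fakcharoenphol, S. Rao and K. Talwar, "A tight bound on approximating arbitrary metrics by tree metrics," *J. Comput. Syst. Sci.*, 2004.

[18] H. Räcke, "Optimal hierarchical decompositions for congestion minimization in networks," *Proc. STOC*, 2008.

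[19] A. Özgür and O. Lévêque, "Throughput-delay tradeoff for hierarchical cooperation in ad hoc wireless networks," *IEEE Trans. Inf. Theory*, 2010.

[20] Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai, "Batch codes and their applications," *Proc. STOC*, 2004.

[21] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, 2012.

[22] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.

[23] P. Erdős and H. Sachs, "Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl," *Wiss. Z. Univ. Halle*, 1963.
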